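\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{bigtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\de}{\partial}
\newcommand{\df}{\mathfrak{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\cre}{\operatorname{cr}}

\begin{document}

\title[Mapping cones in every characteristic]
{$L_\infty$ structures on mapping cones in every characteristic}
\author{Claude}
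\date{Autonomous unpublished manuscript}

\begin{abstract}
Fiorenza and Manetti proved that, in characteristic zero, the mapping cone of a morphism of differential graded Lie algebras has a functorial $L_\infty$ structure, unique up to isomorphism. We prove this theorem over every field. We also show that the functor is unique up to a unique natural isomorphism exactly when the field is not a finite prime field. In characteristic $p$ the functor must produce nonlinear morphisms, and it does not extend to semicosimplicial differential graded Lie algebras.
\end{abstract}

\subjclass[2020]{17B70, 17B55, 17B35}
\keywords{Differential graded Lie algebras, $L_\infty$-algebras, enveloping algebras, divided powers}
\maketitle

\section*{Introduction}

A morphism $\chi\colon L\to M$ of differential graded Lie algebras (DGLAs) over a field $\K$ has a suspended mapping cone
\[ C_\chi^i=L^i\oplus M^{i-1},\qquad \delta(l,m)=(dl,\chi(l)-dm).\]
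One would like to make this complex into an $L_\infty$-algebra, compatibly with the bracket of $L$. Denote by $\mathbf{DGLA}^{\mathbf 2}$ the category of morphisms of DGLAs, by $\mathbf{L}_\infty$ the category of $L_\infty$-algebras with all $L_\infty$-morphisms, and by $\mathbf{DG}$ the category of complexes. We call \emph{cone functor} a functor $\sF$ for which the diagram
\[\xymatrix@C=5em{
\mathbf{DGLA}\ar[d]_{L\mapsto\{L\to0\}}\ar[r]^{\text{Quillen}}&\mathbf{L}_\infty\ar[d]^{\text{linear part}}\\
\mathbf{DGLA}^{\mathbf 2}\ar[r]_{\chi\mapsto C_\chi}\ar[ur]^{\sF}&\mathbf{DG}}\]
commutes. The main theorem of Fiorenza and Manetti \cite[Theorem 1]{FM} says that in characteristic zero a cone functor exists, and that any two take isomorphic values on each $\chi$.

Both halves of their proof integrate polynomial forms on the interval, and the resulting brackets have the numbers $B_n/n!$ as coefficients, where the $B_n$ are the Bernoulli numbers. Every prime occurs in the denominators. Our first result is that the hypothesis on the characteristic can nevertheless be removed.

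\begin{bigtheorem}\label{thm.main}
Over every field there exists a cone functor $\widetilde C$. For every cone functor $\sF$ and every $\chi\colon L\to M$ there is an $L_\infty$-isomorphism $\sF(\chi)\to\widetilde C(\chi)$ which has the identity as linear term and commutes with the projections to $L$.
\end{bigtheorem}

Here $L_\infty$-algebras are defined by the usual multilinear formulas, as in \cite{LS,FM}. In characteristics 2 and 3 we impose on DGLAs the identities required for the Poincar\'e--Birkhoff--Witt theorem; without them no cone functor exists (Remark~\ref{rem.axioms}).

The isomorphisms in \cite{FM} depend on a choice made for each $\chi$. Our second result determines when they can be made natural.

\begin{bigtheorem}\label{thm.natural}
Between two cone functors there is at most one natural isomorphism. If $\K$ is not one of the prime fields $\Fp$, there is exactly one. Over each $\Fp$ there are infinitely many pairwise nonisomorphic cone functors.
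\end{bigtheorem}

In characteristic zero the functor of \cite{FM} has two further properties: it produces only linear $L_\infty$-morphisms, and it extends to semicosimplicial DGLAs \cite{CG,FMM}. Both fail in every positive characteristic, and we find the exact point at which each fails.

\begin{bigtheorem}\label{thm.linear}
Let $\K$ have characteristic $p>0$. One can choose $\widetilde C$ so that the Taylor coefficients $\widetilde C(f)_n$ vanish for every morphism $f$ and all $1<n<p$. There is no cone functor for which they vanish for every $f$ and all $1<n\le p$.
\end{bigtheorem}

\begin{bigtheorem}\label{thm.cosimplicial}
Let $N\ge0$, and consider the semicosimplicial DGLAs $L_\bullet$ with $L_k=0$ for $k>N$. The total complex lifts to a functor with values in $\mathbf{L}_\infty$, equal to the Quillen construction on objects concentrated in level $0$, if and only if $\K$ has characteristic zero or $N\le1$.
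\end{bigtheorem}

The idea is to replace the path algebra $M[t,dt]$ by the enveloping algebra $U(M)$. The Chevalley--Eilenberg coalgebra of $L$ with coefficients in $U(M)$ is a functor of $\chi$, and a Poincar\'e--Birkhoff--Witt isomorphism turns it into an $L_\infty$ structure on $C_\chi$. Uniqueness is harder, since the homotopical arguments of \cite{FM} fail when symmetric powers of acyclic complexes are not acyclic. We use a vanishing theorem for extensions of functors to map an arbitrary cone functor naturally to this coalgebra. The failure of this map to be an $L_\infty$-morphism is measured by a natural map into a Frobenius twist, which can be nonzero only over $\Fp$. Over $\Fp$ we remove it, for each $\chi$ separately, by an explicit correction.

The later work on this structure that we know of is in characteristic zero. Closest to Theorem~\ref{thm.natural} is the theorem of Merkulov \cite{Me} that, for ordinary Lie algebras, the Bernoulli formulas are the only universal ones in the operadic sense; he also treats cones of $L_\infty$-morphisms. Our functors are not assumed to be given by formulas. The integration theory of \cite{Ro} works in positive characteristic, but with a different notion of homotopy Lie algebra.

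Several of our tools are classical. The twisted tensor product of Section~\ref{sec.cone} is, for $\chi=\Id$, the acyclic construction of Quillen \cite[Appendix B]{Qu}; the link between Bernoulli numbers and the action of $M$ on $U(M)\simeq S(M)$ is studied by Petracci \cite{Pe}. The regular maps of Section~\ref{sec.regular} are a way of handling the divided powers on the dual of $U(M)$ \cite{An,Sj} by means of square-zero variables, in the spirit of \cite{Be}. Lemma~\ref{lem.pirashvili} is a form of Pirashvili's vanishing lemma \cite{Pi}. Theorem~\ref{thm.linear} is a counterpart of the non-functoriality of the Poincar\'e--Birkhoff--Witt isomorphism observed by Dotsenko and Tamaroff \cite{DT}. We do not address the second theorem of \cite{FM}, on deformation functors.

\medskip
\textbf{General notation.} The field $\K$ has characteristic $p\ge0$. Vector spaces are $\mathbb Z$-graded, differentials have degree $1$, and $\pm$ denotes a Koszul sign. A homogeneous element is called \emph{even} if its degree is even \emph{or if $p=2$}, and \emph{odd} otherwise. For $p>0$ we write $V^{(1)}$ for the extension of scalars of $V$ along the Frobenius of $\K$.

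\section{Differential graded Lie algebras and $L_\infty$-algebras}\label{sec.conventions}

Let $\bigodot^nW$ be the space of coinvariants of the symmetric group $\Sigma_n$ in $W^{\otimes n}$. The symmetric algebra $S(W)=\bigoplus_{n\ge0}\bigodot^nW$ is a Hopf algebra in which $W$ is primitive, and it is filtered by the subcoalgebras $S^{\le n}(W)$. Linear maps $q\colon S(W)\to W$ of degree $1$ and $f\colon S(W)\to W'$ of degree $0$, vanishing at $1$, define a coderivation $Q$ and a morphism of coalgebras $F$ by
\begin{align}
Q(w_1\cdots w_n)&=\sum_{I}\pm\, q(w_I)\,w_{I^c},\label{eq.Q}\\
F(w_1\cdots w_n)&=\sum_{\{I_1,\dots,I_k\}}\pm\, f(w_{I_1})\cdots f(w_{I_k}).\label{eq.F}
\end{align}
The sums run over the subsets and over the partitions of $\{1,\dots,n\}$, and $w_I=\prod_{i\in I}w_i$. The restrictions $q_n,f_n$ to $\bigodot^nW$ are the \emph{Taylor coefficients}. An $L_\infty$ structure on $V$ is a map $Q$ of the form \eqref{eq.Q} on $S(V[1])$ with $Q^2=0$. An $L_\infty$-morphism is a map of the form \eqref{eq.F} commuting with the differentials. When $p>0$, not every morphism of coalgebras has the form \eqref{eq.F}.

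Besides antisymmetry and the Jacobi and Leibniz identities, a DGLA is required to satisfy
\begin{equation}\label{eq.axioms}
[x,x]=0\quad(x\text{ even}),\qquad [x,[x,x]]=0\quad(x\text{ odd}).
\end{equation}
These identities are automatic if $p\ne2,3$, and they hold for commutators in associative algebras. The Poincar\'e--Birkhoff--Witt theorem then says that, for an ordered homogeneous basis of $M$, the ordered monomials in which no odd element is repeated form a basis of $U(M)$; see \cite{Et} for a discussion. We denote by $U_n(M)$ the span of the products of at most $n$ elements of $M$.

For a differential graded coalgebra $(C,Q)$ and a differential graded algebra $U$, the space $\Hom(C,U)$ has the convolution product $*$ and the differential $\de\varphi=d\varphi-(-1)^{|\varphi|}\varphi Q$. If $C$ is cocommutative, the morphisms of coalgebras $C\to U(M)$ form a group under $*$.

The Quillen construction on a DGLA $L$ is the differential $Q_L$ on $S(L[1])$ with $q_1(l)=-dl$, $q_2(l\odot l')=(-1)^{|l|}[l,l']$ and no other Taylor coefficient. The projection $\tau_L\colon S(L[1])\to L\subset U(L)$ has degree $1$ and satisfies
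\begin{equation}\label{eq.twisting}
\de\tau_L+\tau_L*\tau_L=0.
\end{equation}
The differential of $C_\chi[1]=L[1]\oplus M$ is $q_1(l,m)=(-dl,-\chi(l)+dm)$.

\begin{remark}\label{rem.axioms}
The identities \eqref{eq.axioms} cannot be omitted. Let $M$ satisfy the other axioms, with $d=0$. A cone functor would give an $L_\infty$ structure on the cone of $\Id_M$, and an $L_\infty$-morphism $f$ from it to $M$ extending the projection. As $W=C_{\Id_M}[1]$ is contractible, the complexes $\Hom(\bigodot^nW,W)$ are acyclic, so successive changes of coordinates reduce us to the case $q_n=0$ for $n\ge2$. Let $u=(x,0)$ be even and put $v=q_1u$. The morphism equation on $u^2$ reads $2f_2(uv)=\pm[x,x]$, so $[x,x]=0$ if $p=2$. If $p=3$, the equation on $u^2v$ reads $2[x,f_2(uv)]=0$, so $[x,[x,x]]=0$.
\end{remark}

\section{Regular maps and the defect}\label{sec.regular}

Choose an ordered homogeneous basis of $M$. Sending every ordered monomial to itself gives an isomorphism of coalgebras $\sigma^0\colon S(M)\to U(M)$. Hence the space $P=P(M)$ of primitive elements of $U(M)$ is equal to $M$ if $p=0$. If $p>0$, it has as a basis the elements $b$ of the basis of $M$ together with the powers $b^{p^k}$, for $b$ even and $k\ge1$. We write $\bar y$ for the class of $y\in P$ in $P/M$.

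\begin{lemma}\label{lem.primitives}
We have $[P,P]\subseteq M$ and $dP\subseteq M$. If $p>0$, the map $y\mapsto\overline{y^p}$ induces a natural isomorphism $(P^j)^{(1)}\simeq(P/M)^{pj}$ for every degree $j$ of even elements, and $P/M$ vanishes in the remaining degrees.
\end{lemma}

\begin{proof}
For $r=p^k$ we have $[b^r,z]=\ad_b^r(z)$ and $d(b^r)=\ad_b^{r-1}(db)$. This gives $dP\subseteq M$ and $[P,M]\subseteq M$, and then $[P,P]\subseteq M$. By Jacobson's formula \cite[V.7]{Ja}, $(y+z)^p-y^p-z^p$ is a Lie polynomial of degree $p$ in $y,z$. So $y\mapsto\overline{y^p}$ is semilinear, and it sends a basis to a basis.
\end{proof}

A \emph{test algebra} is a graded commutative algebra $R=\K[\eps_1,\dots,\eps_n]/(\eps_i^2)$, where the $\eps_i$ have arbitrary degrees. Let $\mathfrak m$ be its maximal ideal, and let $\eps_J$, for $J\ne\emptyset$, be its monomials. An \emph{elementary factor} is an element $1+y\eps_J$ of degree zero in $U(M)\otimes R$, with $y\in P$. We denote by $\widehat G(M,R)$ the group of group-like elements of degree zero in $1+U(M)\otimes\mathfrak m$, and by $G(M,R)$ the subgroup generated by the elementary factors with $y\in M$.

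\begin{lemma}\label{lem.normalform}
Order the subsets $J$ compatibly with cardinality. Every element of $\widehat G(M,R)$ is uniquely an ordered product $\prod_J(1+y_J\eps_J)$ of elementary factors. There is a homomorphism $\df\colon\widehat G(M,R)\to(P/M)\otimes\mathfrak m$ with $\df(1+y\eps_J)=\bar y\eps_J$, and its kernel is $G(M,R)$.
\end{lemma}

\begin{proof}
The coefficient of $\eps_J$ in the ordered product is $y_J$ plus a polynomial in the $y_{J'}$ with $J'\subsetneq J$. So there is a unique such expression with $y_J\in U(M)$. After setting $\eps_i=0$ for $i\notin J$, induction on $|J|$ shows that $1+y_J\eps_J$ is a quotient of group-like elements. Therefore $y_J\in P$.

Put $\df=\sum\bar y_J\eps_J$. Any product of elementary factors can be put in order by merging factors with the same $J$ and by using
\[(1+\alpha)(1+\beta)=(1+\beta)(1+\alpha)(1+[\alpha,\beta]),\qquad \alpha=y\eps_J,\quad\beta=y'\eps_{J'}.\]
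The new factors involve larger subsets, and their coefficients lie in $[P,P]\subseteq M$. So $\df$ is a homomorphism, and the description of its kernel follows.
\end{proof}

A graded vector space $W$ is an abelian Lie algebra with $U(W)=S(W)$, so the following definition applies to symmetric coalgebras too.

\begin{definition}
A linear map $F\colon U(M)\to U(M')$ of degree $0$ is \emph{regular} if it sends $G(M,R)$ into $G(M',R)$ for every test algebra $R$. A linear map $Q\colon U(M)\to U(M)$ of degree $1$ is \emph{regular} if $\Id+\eps Q$ sends $G(M,R)$ into $G(M,R[\eps])$ for every $R$, where $\eps$ is a new square-zero variable of degree $-1$.
\end{definition}

The coefficients of the elements of the groups $G(M,R)$ span $U(M)$. Hence regular maps are morphisms of coalgebras, respectively coderivations.

\begin{lemma}\label{lem.regular}
The regular maps between symmetric coalgebras are exactly those of the form \eqref{eq.Q} and \eqref{eq.F}. If a regular map $F\colon U(M)\to U(M')$ is bijective and $F(M)=M'$, then $F^{-1}$ is regular.
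\end{lemma}

\begin{proof}
Every element of $G(W,R)$ is obtained from a \emph{generic element} $x=\prod_i(1+w_i\eps_i)$ by substituting monomials for the variables. Formulas \eqref{eq.Q} and \eqref{eq.F} say that $Q(x)=q(x)x$ and $F(x)=\prod_I(1\pm f(w_I)\eps_I)$, so they define regular maps. Conversely, regularity and Lemma~\ref{lem.normalform} give $Q(x)=yx$ with $y\in W\otimes\mathfrak m$, and $F(x)=\prod_I(1+y_I\eps_I)$ with $y_I\in W'$. Projecting to $W$ and $W'$ identifies $y$ and the $y_I$.

For the last claim, let $x'\in G(M',R)$ and suppose that $x\in G(M,R)$ satisfies $F(x)\equiv x'$ modulo $\mathfrak m^k$. Modulo $\mathfrak m^{k+1}$ the error lies in $M'\otimes\mathfrak m^k$, and we can remove it by multiplying $x$ by elementary factors with coefficients in $M$. So $F$ maps $G(M,R)$ onto $G(M',R)$.
\end{proof}

\begin{lemma}\label{lem.defect}
For every morphism of coalgebras $g\colon S(W)\to U(M)$ there is a unique linear map $\df(g)\colon S(W)\to P/M$, the \emph{defect} of $g$, such that $\df(g(x))=\df(g)(x)$ for all $x\in G(W,R)$. It has the following properties.
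\begin{enumerate}
\item $g$ is regular if and only if $\df(g)=0$.
\item $\df(g*g')=\df(g)+\df(g')$.
\item $\df(gF)=\df(g)F$ for every regular $F\colon S(W')\to S(W)$, and $\df(U(f)g)=f\df(g)$ for every morphism of DGLAs $f\colon M\to M'$.
\item If $Q$ is a regular differential on $S(W)$ and $\de g=g*\tau$, where $\tau$ has values in $M$ and $\tau(1)=0$, then $\df(g)Q=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a generic element $x$ write $g(x)=\prod_I(1+y_I\eps_I)$. By the recursion in Lemma~\ref{lem.normalform}, $y_I$ is a multilinear function of the $w_i$ with $i\in I$. Its class $\bar y_I$ is graded symmetric, because $\df$ does not depend on the numbering of the variables. This defines $\df(g)$, and the required identity extends to every $x$ by substitution. Properties (1)--(3) are then immediate.

For (4), let $x\in G(W,R)$ and $x'=x+\eps Qx$. Since $gQ=dg-g*\tau$, we have
\[ g(x')=\bigl(g(x)+\eps\,dg(x)\bigr)\bigl(1-\eps\tau(x)\bigr).\]
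The morphism of algebras $\Id+\eps d$ multiplies every elementary factor by one with coefficient in $dP\subseteq M$. Hence $\df(g(x'))=\df(g(x))$, that is, $\df(g)Qx=0$.
\end{proof}

For a homogeneous $\rho\in P$ and a variable $t$ of the same degree, define a morphism of coalgebras $e_\rho\colon S(\K t)\to U(M)$ by $t^j\mapsto\rho^j$, where $j\le1$ if $\rho$ is odd. For $\rho$ even it sends $\prod(1+t\eps_i)$ to $\prod(1+\rho\eps_i)$. So, whatever the parity of $\rho$,
\begin{equation}\label{eq.erho}
\df(e_\rho)(t)=\bar\rho,\qquad \df(e_\rho)(t^j)=0\quad(j\ne1).
\end{equation}

\begin{proposition}\label{prop.pbw}
There is a regular isomorphism $\sigma\colon S(M)\to U(M)$ which has a regular inverse and is the identity on $M$. If $p>0$, it can be chosen to agree with the symmetrization map on $S^{\le p-1}(M)$.
\end{proposition}

\begin{proof}
The map $\sigma^0$ is the ordered convolution product of the maps $S(M)\to S(\K b)\xrightarrow{e_b}U(M)$, where $b$ runs over the basis; only finitely many factors act on a given element. So $\sigma^0$ is regular by Lemma~\ref{lem.defect} and \eqref{eq.erho}, and its inverse is regular by Lemma~\ref{lem.regular}.

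If $p>0$, symmetrization followed by $(\sigma^0)^{-1}$ is a coalgebra endomorphism $H'$ of $S^{\le p-1}(M)$. Let $H$ be the map \eqref{eq.F} having the same Taylor coefficients as $H'$ for $n<p$, and no others. The primitive elements of $S^{\le p-1}(M)$ all lie in $M$, so $H=H'$ on $S^{\le p-1}(M)$ by induction on the filtration. Take $\sigma=\sigma^0H$.
\end{proof}

\section{The $L_\infty$ structure on $C_\chi$}\label{sec.cone}

For $\chi\colon L\to M$ consider the coalgebra
\[ B(\chi)=U(M)\otimes S(L[1])=U(M\times L[1]),\]
where $L[1]$ is regarded as an abelian Lie algebra. Writing $\Delta c=\sum c'\otimes c''$, put
\begin{equation}\label{eq.B}
Q(u\otimes c)=du\otimes c+(-1)^{|u|}u\otimes Q_Lc-(-1)^{|u|}\sum u\,\chi\tau_L(c')\otimes c''.
\end{equation}
This is the differential of a twisted tensor product, and $Q^2=0$ follows from \eqref{eq.twisting}. It is regular, because for $u\in G(M,R)$ and $c\in G(L[1],R)$ we have
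\begin{equation}\label{eq.Bregular}
(\Id+\eps Q)(u\otimes c)=(u+\eps du)\bigl(1-\eps\chi\tau_L(c)\bigr)\otimes(c+\eps Q_Lc).
\end{equation}

\begin{proof}[Proof of existence in Theorem~\ref{thm.main}]
Choose for every $M$ an isomorphism $\sigma_M$ as in Proposition~\ref{prop.pbw} (using global choice, or within a universe). Identify $S(C_\chi[1])$ with $B(\chi)$ by means of $\sigma_M\otimes\Id$. By Lemma~\ref{lem.regular}, the differential \eqref{eq.B} becomes an $L_\infty$ structure $\widetilde C(\chi)$ on $C_\chi$. Its linear part is $(l,m)\mapsto(-dl,-\chi(l)+dm)$.

A morphism $f=(f_L,f_M)$ in $\mathbf{DGLA}^{\mathbf2}$ induces the map $B(f)=U(f_M)\otimes S(f_L)$, which is regular and commutes with the differentials. It therefore defines an $L_\infty$-morphism $\widetilde C(f)$ with linear term $(f_L,f_M)$. This is functorial, and for $M=0$ it is the Quillen construction.
\end{proof}

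\begin{remark}
Let $\ell\colon U(M)\to M$ be $\sigma_M^{-1}$ followed by the projection. Apart from the differential and the bracket of $L$, the only brackets of $\widetilde C(\chi)$ are
\begin{align*}
\langle m_1\odot\cdots\odot m_n\rangle_n&=\ell\bigl(d\sigma_M(m_1\cdots m_n)\bigr),\\
\langle m_1\odot\cdots\odot m_n\otimes l\rangle_{n+1}&=-(-1)^{\sum|m_i|}\,\ell\bigl(\sigma_M(m_1\cdots m_n)\chi(l)\bigr).
\end{align*}
For the symmetrization map, $\ell(mm')=\frac12[m,m']$, as in the binary bracket of \cite{FM}. For $\sigma^0$, the value of $\ell(bb')$ on basis elements is $[b,b']$ if $b>b'$ and $0$ if $b<b'$. Thus one half of the bracket is replaced by its triangular part.
\end{remark}

Let $C$ be a cocommutative differential graded coalgebra and $\tau\colon C\to M$ a map of degree $1$. A \emph{trivialization} of $\tau$ is a morphism of coalgebras $g\colon C\to U(M)$ such that $\de g=g*\tau$.

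\begin{lemma}\label{lem.universal}
Morphisms of differential graded coalgebras $\Phi\colon C\to B(\chi)$ correspond to pairs $(g,\pi)$, where $\pi\colon C\to S(L[1])$ is a morphism of differential graded coalgebras and $g$ is a trivialization of $\chi\tau_L\pi$. For $C=S(W)$, the map $\Phi$ is regular if and only if $g$ and $\pi$ are.
\end{lemma}

\begin{proof}
The tensor product is the categorical product of cocommutative coalgebras, so $\Phi=(g\otimes\pi)\Delta$. The $\Phi$-coderivation $Q\Phi-\Phi Q$ vanishes if and only if its two projections vanish. By \eqref{eq.B} these are the stated conditions. Finally, $\Phi(x)=g(x)\otimes\pi(x)$ for $x$ group-like.
\end{proof}

\section{Natural operations and extensions of functors}\label{sec.functors}

The forgetful functor from DGLAs to graded vector spaces has a left adjoint $\Fr$, and $U(\Fr Z)$ is the tensor algebra $T(Z\oplus dZ)$.

\begin{lemma}\label{lem.operations}
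Let $n\ge1$. Every map $M^{a_1}\times\dots\times M^{a_n}\to U(M)$ which is natural in the DGLA $M$ and additive in each variable is, in a unique way, a linear combination of the maps
\begin{equation}\label{eq.words}
(x_1,\dots,x_n)\mapsto d^{e_1}x_{s(1)}\cdots d^{e_n}x_{s(n)},\qquad e_i\in\{0,1\},\quad s\in\Sigma_n.
\end{equation}
If $p>0$ and $\K\ne\Fp$, every natural linear map $M^{a_1}\otimes\dots\otimes M^{a_n}\to U(M)^{(1)}$ is zero.
\end{lemma}

\begin{proof}
A natural map is determined by its value on free generators $z_1,\dots,z_n$, which is a combination of words in the $z_i$ and $dz_i$. Substitute $z_i+z_i'$ for $z_i$. A word with $r$ letters from $\{z_i,dz_i\}$ produces $2^r$ words, and different words produce different ones. So additivity forces $r=1$. The same argument applies to $U(M)^{(1)}$. In that case, replacing $z_1$ by $\lambda z_1$ multiplies the value by $\lambda$, by linearity, and by $\lambda^p$, by naturality. Choose $\lambda$ with $\lambda^p\ne\lambda$.
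\end{proof}

For $a=(a_1,\dots,a_n)$ define a functor of graded vector spaces by $T^a(Z)=Z^{a_1}\otimes\dots\otimes Z^{a_n}$. For any functor $Y$, the \emph{cross effect} $\cre Y(Z_1,\dots,Z_k)$ is the image of the idempotent $\prod_i(1-Y(o_i))$ of $Y(Z_1\oplus\dots\oplus Z_k)$, where $o_i$ is the projection which kills $Z_i$. It is exact in $Y$. For $Y=T^b$ it is the sum of those tensor products in which every $Z_i$ occurs.

\begin{lemma}\label{lem.pirashvili}
Let $\Psi$ be a direct sum of functors $T^b$, where no $b$ is a permutation of $a$. Then every exact sequence of functors $0\to\Psi\to Y\to T^a\to0$ has exactly one splitting.
\end{lemma}

\begin{proof}
It suffices to treat separately the sum of the $T^b$ of length at most $n$ and the sum of those of length greater than $n$.

In the first case let $Z_i$ be $Z^{a_i}$, placed in degree $a_i$. Then $\cre\Psi(Z_1,\dots,Z_n)=0$, so $\cre Y\simeq\cre T^a$ on these arguments. The composition
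\[T^a(Z)=Z_1\otimes\dots\otimes Z_n\subseteq\cre T^a\simeq\cre Y\subseteq Y\Bigl(\bigoplus Z_i\Bigr)\to Y(Z)\]
is a natural section, and by naturality every section is equal to it.

In the second case take cross effects at $n+1$ copies of $Z$. Then $\cre T^a=0$, so $\cre Y\simeq\cre\Psi$. Consider
\[Y(Z)\to Y(Z^{\oplus(n+1)})\to\cre Y\simeq\cre\Psi\subseteq\Psi(Z^{\oplus(n+1)})\to\Psi(Z).\]
The first map is induced by the diagonal. The last applies the projections numbered $1,2,\dots,n,n+1,\dots,n+1$ to the successive factors of each $T^b$. The composition is a natural retraction, and by naturality every retraction is equal to it.
\end{proof}

From now on $W(M)$ denotes the complex $C_{\Id_M}[1]=M[1]\oplus M$.

\begin{proposition}\label{prop.splitting}
Let $n,r\ge1$. Every exact sequence of complexes
\[0\to U(M)^{\otimes r}\to Y(M)\to\textstyle\bigodot^nW(M)\to0,\]
natural in the DGLA $M$, has exactly one natural splitting as a sequence of complexes. In particular, every natural morphism of complexes $\bigodot^nW(M)\to U(M)^{\otimes r}$ is zero.
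\end{proposition}

\begin{proof}
The map $(l,m)\mapsto(l-dm,m)$ transforms the differential of $W(M)$ into $(l,m)\mapsto(0,-l)$. Hence $\bigodot^nW(M)\simeq E(M)$, where the complex $E(Z)=\bigodot^n(Z[1]\oplus Z)$ is a functor of the graded vector space $Z$ alone. Evaluate the sequence on $\Fr Z$ and pull it back along $E(Z)\to E(\Fr Z)$. We obtain
\[0\to T(Z\oplus dZ)^{\otimes r}\to Y'(Z)\to E(Z)\to0.\]
By adjunction, the natural splittings of the two sequences correspond bijectively. Explicitly, a section $E(Z)\to Y'(Z)$ gives the section $E(M)\to Y'(M)\to Y(\Fr M)\to Y(M)$.

The kernel is the direct sum of $\K$ and of complexes $(Z\oplus dZ)^{\otimes m}$ with $m\ge1$. So it can be written as $\K\oplus D\oplus dD$, where $D$ is spanned by the tensors whose first factor lies in $Z$, and $d\colon D\to dD$ is bijective. There is a unique natural retraction onto $\K$, namely $Y'(Z)\to Y'(0)$. Morphisms of complexes $Y'\to D\oplus dD$ correspond bijectively to graded maps $\varrho\colon Y'\to dD$, the other component being $d^{-1}\varrho d$. Thus we must show that the sequence of graded functors
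\[0\to dD\to Y'/(\K\oplus D)\to E\to0\]
has exactly one splitting.

In degree $i$, the functor $dD$ is a sum of $T^b$ with $\sum b_k<i$, whereas $(Z[1]\oplus Z)^{\otimes n}$ is a sum of $T^a$ with $\sum a_k\ge i$. By Lemma~\ref{lem.pirashvili}, the projection $(Z[1]\oplus Z)^{\otimes n}\to E(Z)$ has a unique natural lifting. Being unique, the lifting is $\Sigma_n$-invariant, and so it descends to $E(Z)$.
\end{proof}

\section{The natural trivialization}\label{sec.trivialization}

Let $\sF$ be a cone functor, and denote by $S_\sF(\chi)$ the coalgebra $S(C_\chi[1])$ with the differential of $\sF(\chi)$. The morphism $\chi\to\{L\to0\}$ induces a regular map $\pi_\chi\colon S_\sF(\chi)\to S(L[1])$. We put $\tau_\chi=\chi\tau_L\pi_\chi$.

\begin{proposition}\label{prop.trivialization}
There is exactly one family of trivializations $g_\chi\colon S_\sF(\chi)\to U(M)$ of the maps $\tau_\chi$ which is natural in $\chi$. On $C_\chi[1]$ it is given by $(l,m)\mapsto m$.
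\end{proposition}

\begin{proof}
Naturality with respect to the morphism $(\chi,\Id_M)\colon\chi\to\Id_M$ forces
\begin{equation}\label{eq.pullback}
g_\chi=g_{\Id_M}\circ\sF(\chi,\Id_M).
\end{equation}
Conversely, this formula extends a natural family from the identities to all $\chi$. So let $\chi=\Id_M$, write $C=S_\sF(\Id_M)$, and let $C_n=S^{\le n}(W(M))$. As a functor with values in complexes, $C_n/C_{n-1}$ is $\bigodot^nW(M)$.

We first construct a natural linear map $g$ with $g(1)=1$ and $\de g=g*\tau$. Suppose that it is given on $C_{n-1}$. Since $\tau(1)=0$, the map $\omega=g*\tau$ is defined on $C_n$, and
\[\de\omega=g*(\tau*\tau+\de\tau)=0.\]
So $(u,c)\mapsto(du-\omega(c),Qc)$ is a differential on $U(M)\oplus C_n$, and the graph of $g|_{C_{n-1}}$ is a subcomplex. The quotient $Y(M)$ by this graph is a natural extension of $\bigodot^nW(M)$ by $U(M)$. Its splittings are the extensions of $g$ to $C_n$ which satisfy the equation. By Proposition~\ref{prop.splitting} there is exactly one natural such extension. For $n=1$ it is $(l,m)\mapsto m$, since this map satisfies the equation.

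The maps $\Delta g$ and $(g\otimes g)\Delta$ are both natural solutions of $\de h=h*(\tau\otimes1+1\otimes\tau)$ with $h(1)=1\otimes 1$. If they agree on $C_{n-1}$, their difference induces a natural morphism of complexes $\bigodot^nW(M)\to U(M)^{\otimes2}$, which is zero. So they are equal. Finally, $g$ preserves the counit by naturality with respect to $M\to0$.
\end{proof}

By Lemma~\ref{lem.universal} we obtain a natural morphism of differential graded coalgebras
\[\Phi_\chi=(g_\chi,\pi_\chi)\colon S_\sF(\chi)\to B(\chi),\]
which is the identity on $C_\chi[1]$.

\begin{proposition}\label{prop.atmostone}
A natural isomorphism $\alpha\colon\sF\to\sF'$ of cone functors satisfies $\Phi'\alpha=\Phi$. There is at most one such $\alpha$.
\end{proposition}

\begin{proof}
On the objects $L\to0$, the Taylor coefficient $\alpha_n$ is a natural multilinear operation on $L$ of degree $1-n$. By Lemma~\ref{lem.operations}, $\alpha_n=0$ for $n\ge2$, and $\alpha_1$ is a nonzero scalar in each degree. These scalars are all equal because $\alpha_1$ commutes with $d$, and they are equal to $1$ because $\alpha_1$ preserves brackets. By naturality $\pi'\alpha=\pi$. Then $g'\alpha$ is a natural trivialization for $\sF$, so $g'\alpha=g$.

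If two such isomorphisms agree on $S^{\le n-1}$, then by \eqref{eq.F} their difference maps $S^{\le n}$ into $C_\chi[1]$. There $\Phi'$ is injective, so they agree on $S^{\le n}$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm.main} and~\ref{thm.natural} when $\K$ is not a finite prime field]
We claim that the defect of $g=g_{\Id_M}$ vanishes. If $p=0$ this is clear, since $P=M$. Let $p>0$. The defect is natural by Lemma~\ref{lem.defect}. If it vanishes on $C_{n-1}$, it induces a natural linear map $W(M)^{\otimes n}\to P/M$. By Lemma~\ref{lem.primitives}, every homogeneous component of $P/M$ embeds naturally in $U(M)^{(1)}$. So this map is zero by Lemma~\ref{lem.operations}, and the claim follows by induction.

By \eqref{eq.pullback}, every $\Phi_\chi$ is regular. It is therefore an $L_\infty$-morphism $\sF(\chi)\to\widetilde C(\chi)$ over $L$. Its linear term is the identity, so it is an isomorphism. It is natural in $\chi$, and it is the only natural isomorphism by Proposition~\ref{prop.atmostone}.
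\end{proof}

\section{The finite prime fields}\label{sec.prime}

In this section $\K=\Fp$. The defect of the natural trivialization can now be nonzero. We show that it is a coboundary of a special kind, and that such coboundaries can be removed. Let $\bar\Delta$ be the reduced coproduct on $\bigoplus_{n\ge1}\bigodot^nW$. A linear map on $S(W)$ is called \emph{decomposable} if it vanishes at $1$ and factors through $\bar\Delta$.

\begin{lemma}\label{lem.exact}
For every cone functor $\sF$ and every $M$, there is a decomposable map $h\colon S_\sF(\Id_M)\to P/M$ of degree $-1$ such that $\df(g_{\Id_M})=hQ$.
\end{lemma}

\begin{proof}
Write $C=S_\sF(\Id_M)$, $W=W(M)$ and $U=U(M)$. The map $\df(g)$ is natural, vanishes on $C_1$, and satisfies $\df(g)Q=0$ by Lemma~\ref{lem.defect}. As $\K=\Fp$, Lemma~\ref{lem.primitives} identifies each nonzero component $(P/M)^{pj}$ with $P^j\subseteq U^j$. So the component of $\df(g)$ in degree $pj$, extended by zero, is a natural homogeneous map $\varphi\colon C\to U$ with $\varphi(C_1)=0$ and $\varphi Q=0$. It suffices to prove that $\varphi=h'Q$ with $h'\colon C\to U$ homogeneous and decomposable. Indeed, we can then define $h$ in degree $pj+1$ by composing $h'$ with any linear retraction $U^j\to P^j$.

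The space $W^{\otimes n}$ is a direct sum of spaces $M^{a_1}\otimes\dots\otimes M^{a_n}$. Call a natural map $\nu\colon W^{\otimes n}\to U$ \emph{ordered} if on each summand it involves only the words \eqref{eq.words} with $s=\Id$. Let $\mathsf N\colon\bigodot^nW\to W^{\otimes n}$ be the sum over all permutations. By Lemma~\ref{lem.operations}, every natural map $\bigodot^nW\to U$ is equal to $\nu\mathsf N$ for a unique ordered $\nu$. Ordered maps are stable under composition with the differential $Q_1$ of $W^{\otimes n}$, and with the contracting homotopy $\kappa$ which acts on the first factor by $(l,m)\mapsto(-m,0)$.

Suppose that $\varphi$ vanishes on $C_{n-1}$, where $n\ge2$, and induces $\nu\mathsf N$ on $\bigodot^nW$. From $\varphi Q=0$ we get $\nu Q_1\mathsf N=0$. Hence $\nu Q_1=0$, and $\nu=\nu'Q_1$ with $\nu'=\nu\kappa$ ordered. The formula for $\nu'$ makes sense on $(U[1]\oplus U)^{\otimes n}$, and the natural map $\theta=(\tau,g)\colon C\to U[1]\oplus U$ restricts to the inclusion on $W$. Put
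\[h_n=\nu'\circ\theta^{\otimes n}\circ\bar\Delta^{(n)},\]
where $\bar\Delta^{(n)}$ is the iterated reduced coproduct with $n$ factors. This map is natural and decomposable. It vanishes on $C_{n-1}$ and induces $\nu'\mathsf N$ on $\bigodot^nW$. Therefore $\varphi-h_nQ$ satisfies the same hypotheses as $\varphi$ and vanishes on $C_n$. Continuing in this way gives a locally finite sum $h'=\sum_{n\ge2}h_n$ with $\varphi=h'Q$.
\end{proof}

\begin{lemma}\label{lem.lifting}
Let $Q$ be a regular differential on $S(W)$, and let $h\colon S(W)\to P/M$ be decomposable of degree $-1$. There is a morphism of coalgebras $k\colon S(W)\to U(M)$ such that
\[\de k=0,\qquad k(W)=0,\qquad\df(k)=hQ.\]
\end{lemma}

\begin{proof}
We work in the commutative convolution algebra $A=\Hom(S(W),\K)$ and in $U(M)\otimes A$, omitting the symbol $*$. For $a\in A$ even with $a(1)=0$, put
\[\gamma_j(a)(w_1\cdots w_n)=\sum_{\{I_1,\dots,I_j\}}\pm\, a(w_{I_1})\cdots a(w_{I_j}).\]
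These are the usual divided powers. For elements vanishing at $1$ they satisfy
\[a^j=j!\,\gamma_j(a),\qquad\gamma_j(a+b)=\sum_i\gamma_i(a)\gamma_{j-i}(b),\qquad\gamma_j(ab)=a^j\gamma_j(b)\]
if $a,b$ are even, and $\gamma_j(ab)=0$ for $j\ge2$ if $a,b$ are odd. In particular $a^p=0$. By \eqref{eq.Q} we also have $\de\gamma_j(a)=\gamma_{j-1}(a)\de a$.

For $\rho\in P$ and $b\in A$ of opposite degrees, with $b(1)=0$, let $\exp(\rho b)$ be the composition of $e_\rho$ with the regular map $S(W)\to S(\K t)$ determined by $b$. It is equal to $\sum_j\rho^j\gamma_j(b)$ for $\rho$ even, and to $1+\rho b$ for $\rho$ odd. By \eqref{eq.erho} its defect is $\bar\rho b$.

\emph{Step 1.} Suppose that $h=\bar\rho a$, where $\rho$ is even and $a=a'a''$ with $a'(1)=a''(1)=0$. If $p$ is odd, then $a$ is odd, and we may assume that $a'$ is odd and $a''$ is even. For every $p$ we then have $(a')^2=(\de a')^p=(a'')^p=0$. Put
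\[b=\de a=(\de a')a''-a'\de a'',\qquad e=a'(\de a')^{p-1}\gamma_p(a'').\]
The rules above give
\[\gamma_p(b)=-a'(\de a')^{p-1}\gamma_{p-1}(a'')\,\de a''=\de e,\qquad\gamma_j(b)=0\quad(j>p),\]
and $a^2=ab^{p-1}=b^p=0$. Moreover, $e$ and $\de e$ annihilate $a'$ and $\de a'$, and hence they annihilate $a,b,e,\de e$. Define
\[y=\de(\rho a)=(d\rho)a+\rho b,\qquad k=\sum_{j=0}^{p-1}\frac{y^j}{j!}+\de(\rho^pe).\]
Clearly $\de k=0$. Also $k(W)=0$, since $a,b,e,\de e$ are decomposable. The element $y$ is primitive, and every product of $p$ factors taken from $\{a,b\}$ vanishes. So the truncated exponential is a morphism of coalgebras. The same is true of $1+\de(\rho^pe)$, and $k$ is the product of the two.

Let $J\subseteq A$ be the span of $e$ and of the $ab^i$, $i\ge0$. We have $J^2=0$ and $\gamma_j(b)J\subseteq J$. Since $k\equiv\exp(\rho b)$ modulo $U(M)\otimes J$, we can write $k=\exp(\rho b)(1+\eta)$ with $\eta\in U(M)\otimes J$. As $1+\eta$ is a morphism of coalgebras and $J^2=0$, we have $\eta\in P\otimes J$.

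If $p$ is odd, the elements of $J$ are odd, and the odd part of $P$ lies in $M$. If $p=2$, then $\eta=(d\rho)a+d(\rho^2)e$, where $d\rho,d(\rho^2)\in M$ and $\gamma_j(a)=\gamma_j(e)=0$ for $j\ge2$. In both cases $1+\eta$ is a product of maps $\exp(mz)$ with $m\in M$ and $z\in J$, so its defect is zero. Thus $\df(k)=\bar\rho b=hQ$.

\emph{Step 2.} In general, choose a homogeneous basis of $W$, and let $c^*\in A$ be the functionals dual to the monomials $c\ne1$. Since $h$ is decomposable, it is a locally finite sum $\sum\bar\rho_{c_1,c_2}\,c_1^*c_2^*$. Step 1 gives a map $k_{c_1,c_2}$ for each term.

A finite set of monomials closed under taking divisors spans a subcoalgebra $E$, and these subcoalgebras exhaust $S(W)$. The functionals vanishing on $E$ form an ideal stable under the $\gamma_j$, $j\ge1$. For all but finitely many $c$, both $c^*$ and $\de c^*$ lie in this ideal. If this is so for $c_1$ or for $c_2$, then $k_{c_1,c_2}$ restricts to $1$ on $E$. Hence the product of all the $k_{c_1,c_2}$, in any fixed total order, is finite on each $E$. It has the required properties by Lemma~\ref{lem.defect}(2).
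\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm.main}]
By Lemmas~\ref{lem.exact} and~\ref{lem.lifting}, there is a map $k$ on $S_\sF(\Id_M)$ with $\de k=0$, $k(W(M))=0$ and $\df(k)=\df(g_{\Id_M})$. Then $g'=k^{-1}*g_{\Id_M}$ is a regular trivialization of $\tau_{\Id_M}$ with the same linear term as $g_{\Id_M}$. By Lemma~\ref{lem.universal}, the pair $(g'\circ\sF(\chi,\Id_M),\pi_\chi)$ defines an $L_\infty$-morphism $\sF(\chi)\to\widetilde C(\chi)$ over $L$ whose linear term is the identity.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm.natural}]
It remains to construct infinitely many cone functors over $\Fp$. Let $j\le-4$ be a multiple of $2$, and put $n=(1-p)j-1\ge3$. Choose integers $a_1,\dots,a_n$ with sum $j$ such that $a_1-1,a_1,a_2,\dots,a_n$ are distinct. Let $\tau_i$ be the component of $\tau_L$ with values in $L^{a_i}$. The convolution commutator $[\tau_1,[\tau_2,\dots,\tau_n]\cdots]$ has values in $L^j$, and it is supported on $\bigodot^nL[1]$ in degree $j-n=pj+1$. Composing it with the linear map $y\mapsto\overline{y^p}$ gives a natural decomposable map of degree $-1$,
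\[h_L\colon S(L[1])\to P(L)/L.\]
The map $h_LQ_L$ vanishes on $S^{\le n-1}$. If $L$ is free on generators $l_1,\dots,l_n$ of degrees $a_1-1,a_2,\dots,a_n$, its value on $l_1\cdots l_n$ is the class of $\pm[dl_1,[l_2,\dots,l_n]\cdots]^p$, which is not zero.

For every $L$ choose, by Lemma~\ref{lem.lifting}, a map $k_L\colon S(L[1])\to U(L)$ with defect $h_LQ_L$. Let $g,\pi$ be the two projections of $B(\chi)$. By Lemma~\ref{lem.universal}, the pair $\bigl((U(\chi)k_L\pi)*g,\ \pi\bigr)$ defines an endomorphism $\Psi_\chi$ of the differential graded coalgebra $B(\chi)$. It is invertible, the inverse being obtained from $k_L^{-1}$. It is the identity on $C_\chi[1]$, and it is the identity if $M=0$. For $f\colon\chi\to\chi'$ put
\[\sF_j(\chi)=\widetilde C(\chi),\qquad\sF_j(f)=\Psi_{\chi'}^{-1}B(f)\Psi_\chi.\]
We have $\pi\sF_j(f)=S(f_L)\pi$. By Lemma~\ref{lem.defect} and the naturality of $h_L$,
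\[\df(g\sF_j(f))=-\chi'h_{L'}Q_{L'}S(f_L)\pi+f_M\chi h_LQ_L\pi=0.\]
So $\sF_j(f)$ is regular, and $\sF_j$ is a cone functor.

The natural trivialization of $\sF_j$ is $g\Psi_\chi$, whose defect is $\chi h_LQ_L\pi$. This vanishes on $S^{\le n-1}$ for every $\chi$, and it does not vanish on $S^{\le n}$ for some $\chi$. By Proposition~\ref{prop.atmostone}, the integer $n$ is therefore an invariant of the isomorphism class of $\sF_j$.
\end{proof}

\section{Linear morphisms and semicosimplicial DGLAs}\label{sec.limits}

In the two lemmas below $p>0$, and $\mathbf N$ is the category of finite dimensional Lie algebras over $\Fp$ which are nilpotent of class at most $p$. For $M\in\mathbf N$ we regard $M_\K=M\otimes\K$ as a DGLA concentrated in degree zero.

\begin{lemma}\label{lem.nolog}
Let $\sF$ be a cone functor. There is no linear map $S^{\le p}_\sF(0\to M_\K)\to M_\K$ which is natural in $M\in\mathbf N$ and is the identity on $M_\K$.
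\end{lemma}

\begin{proof}
The natural trivialization $S_\sF(0\to M_\K)\to U(M_\K)$ is regular. For $\K\ne\Fp$ this was proved in Section~\ref{sec.trivialization}. For $\K=\Fp$ it follows from Lemma~\ref{lem.exact} and \eqref{eq.pullback}, because $S_\sF(0\to M_\K)$ has zero differential. So it identifies $S^{\le p}_\sF$ with $U_p(M_\K)$, and a map as in the statement gives a natural retraction $\ell\colon U_p(M_\K)\to M_\K$.

Let $M$ be free in $\mathbf N$ on $x_1,\dots,x_p$. The element $w=\ell(x_1\cdots x_p)$ is killed by each substitution $x_i\mapsto0$, so it is a multilinear Lie polynomial of degree $p$. We view such polynomials in the free associative algebra. By Jacobson's formula, $\Lambda=\sum_{s\in\Sigma_p}x_{s(1)}\cdots x_{s(p)}$ is one of them, and so $\ell(\Lambda)=\Lambda\ne0$. On the other hand, naturality gives $\ell(\Lambda)=\sum_ss(w)=c\Lambda$, where $c$ is the sum of the coefficients of $w$. This sum is zero for a Lie polynomial of degree greater than one, a contradiction.
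\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.linear}]
Choose every $\sigma_M$ to agree with symmetrization on $S^{\le p-1}(M)$. Symmetrization is natural, so $\widetilde C(f)_n=0$ for $1<n<p$. If $\sF(f)_n=0$ for every $f$ and all $1<n\le p$, then the projection $S_\sF^{\le p}(0\to M_\K)\to M_\K$ is natural. This contradicts Lemma~\ref{lem.nolog}.
\end{proof}

\begin{lemma}\label{lem.nilsplit}
For $2\le n\le p$, every exact sequence $0\to M_\K\to Y(M)\to M_\K^{\otimes n}\to0$ of functors on $\mathbf N$ splits.
\end{lemma}

\begin{proof}
By adjunction, as in Proposition~\ref{prop.splitting}, it suffices to lift $V_\K^{\otimes n}$ naturally to $Y(F(V))$, where $F(V)$ is the free object of $\mathbf N$ on an $\Fp$-vector space $V$. Taking cross effects gives a natural extension of $(V_1\otimes\dots\otimes V_n)_\K$ by $\cre F(V_1,\dots,V_n)_\K$, and it suffices to split this.

The kernel is a sum of components of multidegree $(d_1,\dots,d_n)$ with $d_i\ge1$ and $\sum d_i\le p$. Since $n\ge2$, we have $d_i\le p-1$. The group $(\Fp^*)^n$ acts by scaling the $V_i$, and its order is prime to $p$. Let $Y'$ be the isotypic summand of the extension for the character $\lambda_1\cdots\lambda_n$. Only the multidegree $(1,\dots,1)$ contributes to it. So $Y'$ is an extension of functors additive in each variable, and is itself additive in each variable.

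Choose $y\in Y'(\Fp,\dots,\Fp)$ lifting $1\otimes\dots\otimes1$, and view $v_i\in V_i$ as a map $\Fp\to V_i$. Then $v_1\otimes\dots\otimes v_n\mapsto Y'(v_1,\dots,v_n)(y)$ extends to a natural $\K$-linear section.
\end{proof}

The total complex of a semicosimplicial DGLA $L_\bullet$ is $\bigoplus_kL_k[-k]$, with differential $\sum_i(-1)^i\de_i+(-1)^kd$ on $L_k$, where the $\de_i$ are the cofaces. For $L_0=L$, $L_1=M$, $\de_0=\chi$, $\de_1=0$ and no other levels, it is $C_\chi$.

\begin{proof}[Proof of Theorem~\ref{thm.cosimplicial}]
In characteristic zero the functor is constructed in \cite[Section 3 and Appendix]{FMM}. For $N\le1$, an object is a pair of morphisms $\chi_0,\chi_1\colon L\to M$. The formula $u\cdot l=u\chi_0(l)-(-1)^{|u||l|}\chi_1(l)u$ makes $U(M)$ a differential graded right $L$-module, and we use this action in the last term of \eqref{eq.B}. Then \eqref{eq.Bregular} holds with $\chi=\chi_0$ and an additional factor $1+\eps\chi_1\tau_L(c)$ on the left. So the differential is regular, and the construction of Section~\ref{sec.cone} gives the required functor.

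Now let $p>0$ and $N\ge2$, and suppose that a functor $\sF$ exists. It restricts to a cone functor. For $M\in\mathbf N$, let $X_M$ have $M_\K$ in levels $1$ and $2$ and zero elsewhere, with $\de_0=\Id$ and $\de_1=\de_2=0$. Let $C$ be the differential graded coalgebra of $\sF(X_M)$. Its cogenerators are a copy of $M_\K$ in degree $0$ and a copy in degree $1$, and $q_1$ is $-\Id$ between them. Write $C^i_n$ for the part of degree $i$ in $S^{\le n}$. The projection of $X_M$ onto level $1$ induces a natural isomorphism $C^0_p\simeq S_\sF^{\le p}(0\to M_\K)$, which is the identity on $M_\K$.

We have $C^1_1=M_\K$. For $2\le n\le p$, the quotient $C^1_n/C^1_{n-1}=\bigodot^{n-1}M_\K\otimes M_\K$ is a natural direct summand of $M_\K^{\otimes n}$, since $(n-1)!$ is invertible. By Lemma~\ref{lem.nilsplit}, every natural map $C^1_{n-1}\to M_\K$ extends naturally to $C^1_n$. We thus obtain a natural retraction $r\colon C^1_p\to M_\K$. Then $-rQ\colon C^0_p\to M_\K$ is natural and is the identity on $M_\K$, which contradicts Lemma~\ref{lem.nolog}.
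\end{proof}

\end{document}
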